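\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\om}{\omega}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HFr}{HF^+_{\mathrm{red}}}
\newcommand{\QED}{\hfill {\bf QED}\medskip}
\newcommand{\NI}{\noindent}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{\bf Symplectic structures on 4--manifolds built from torus bundles and products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a closed oriented 4--manifold glued along 3--tori from torus bundles over hyperbolic surfaces and from products $S^1\times N$. We prove that a class $a\in H^2(X,\R)$ contains a symplectic form if and only if $a^2>0$, $a$ is nonzero on the fiber of every torus bundle, and $a$ induces a fibered class on every $N$. We also prove that whenever a closed symplectic 4--manifold contains a torus bundle over a compact surface of genus at least two, possibly with boundary, the fiber has nonzero symplectic area. Both results extend Walczak's theorem on closed torus bundles.

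\smallskip
\NI {\bf AMS classification (2020):} 57K43, 53D05, 57K41, 57R58
\end{abstract}

\tableofcontents

\section{Introduction}

There are few families of closed 4--manifolds for which one knows which members are symplectic. There are fewer still for which one knows the \emph{symplectic cone}, the set of classes of symplectic forms inducing the given orientation. For a surface bundle over a surface, Thurston \cite{Th1} constructed a symplectic form whenever the fiber is nonzero in real homology. This can fail only for torus fibers. Geiges \cite{G} treated torus bundles over the torus, and Walczak \cite{W} proved the following.

\begin{thm}\label{wal} {\bf [Walczak]} A closed orientable $T^2$--bundle over an oriented surface of genus $g>1$ admits a symplectic form exactly when its fiber is nonzero in real homology.
\end{thm}

The homological condition was studied further by Kahn \cite{Ka} and by Kasuya and Noda \cite{KN}. Dorfmeister and Li \cite{DL} computed the symplectic cones of certain $T^2$--fibrations. The bundles excluded by Theorem \ref{wal} all carry free circle actions, and such actions are now completely understood \cite{FV1,FV2}.

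\begin{thm}\label{fv} {\bf [Friedl, Vidussi]} Let $p:X\to M$ be an oriented circle bundle over a closed oriented 3--manifold. A class $a\in H^2(X,\R)$ lies in the symplectic cone if and only if $a^2>0$ and $p_*a\in H^1(M,\R)$ is represented by a closed 1--form without zeros.
\end{thm}

Bowden \cite{Bo} extended the classification to circle actions without fixed points. All these theorems concern a fibration or an action defined on the whole manifold. Hillman \cite{Hi} asked, more generally, which 4--manifolds with geometric decompositions and which mapping tori are symplectic. For mapping tori, constructions and results up to finite covers were given by Baykur and Friedl \cite{BF} and by Li and Ni \cite{LN}. Here we give a full answer for a class of manifolds which are fibered only piecewise.

A \emph{block} is a compact connected oriented 4--manifold of one of two types.
\begin{enumerate}
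\item[(T)] A $T^2$--bundle, with arbitrary monodromy, over a compact oriented surface $B$ with $\chi(B)<0$. The surface may be closed.
\item[(P)] A product $S^1\times N$. Here $N$ is a compact irreducible 3--manifold whose boundary is a nonempty union of incompressible tori, and $N$ is not finitely covered by $T^2\times[0,1]$.
\end{enumerate}
We call $B$ or $N$ the \emph{base} of the block. A \emph{graph manifold} is a closed connected oriented 4--manifold with a finite, possibly empty, family of disjoint 3--tori which cut it into blocks. The gluing maps are arbitrary, so the fibrations of adjacent blocks need not match. Examples are the bundles of Theorem \ref{wal}, the closed oriented extended graph 4--manifolds of Frigerio, Lafont and Sisto \cite{FLS} without purely hyperbolic pieces, and mapping tori of products of Dehn twists along the JSJ tori of a 3--manifold with cusped hyperbolic pieces.

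A class $a\in H^2(S^1\times N)$ has a K\"unneth component $[d\theta]\times\phi$. We call $\phi\in H^1(N)$ the class \emph{induced} by $a$. A real class $\phi$ is \emph{fibered} if it is represented by a closed 1--form $\alpha$ such that neither $\alpha$ nor $\alpha|_{\partial N}$ has zeros. We shall prove:

\bigskip
\NI {\bf Theorem \ref{main}} {\it Let $X$ be a graph manifold. A class $a\in H^2(X,\R)$ lies in the symplectic cone if and only if
\begin{enumerate}
\item $a^2>0$,
\item $a$ is nonzero on the fiber of every block of type (T),
\item $a$ induces a fibered class on the base of every block of type (P).
\end{enumerate}}
\medskip

In particular, a manifold glued from torus bundles alone is symplectic exactly when all its fibers are nonzero in real homology. Theorem \ref{wal} is the case of no cutting tori. Section \ref{last} gives examples outside the scope of Theorems \ref{wal} and \ref{fv}. We do not treat cuts along other hypersurfaces, or blocks which are nontrivial circle bundles over hyperbolic 3--manifolds.

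The necessity of the second condition comes from a statement which assumes nothing about the rest of the manifold.

\bigskip
\NI {\bf Theorem \ref{local}} {\it Let $(X,\om)$ be a closed symplectic 4--manifold. Suppose that a codimension zero submanifold $W\subset X$ is a $T^2$--bundle, with fiber $F$, over a compact connected oriented surface of genus at least two. Then $\int_F\om\neq0$.}
\bigskip

The bound on the genus is sharp, as the Lagrangian fibration $T^4\to T^2$ shows.

Our tools are Heegaard Floer homology, Seiberg--Witten invariants and finite covers. Section \ref{inv} states what we need from them. In Section \ref{emb} we use Zemke's trace formula to show that a symplectic form is never exact on a nonseparating hypersurface with trivial reduced Floer homology. For L--spaces this is due to Mukherjee \cite{Mu}; see also \cite{AL}. If $\int_F\om=0$, we find such a hypersurface in a finite cover of $X$, and Theorem \ref{local} follows.

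Section \ref{gen} proves Theorem \ref{main}. The same obstruction shows that a symplectic class is nonzero on every cutting torus. This allows us to apply Taubes' product formula and isolate a single block. After doubling the block we follow the strategy of \cite{FV2}, which plays a vanishing theorem for Alexander polynomials against Taubes' nonvanishing theorem. For the converse we distribute the volume among the blocks and prove relative versions of the constructions in \cite{Th1,G,FV1}.

\section{Floer homology and SW invariants}\label{inv}

This section contains known results only.

\subsection{Ozsv\'ath--Szab\'o invariants}

We use coefficients in $\Z/2$. Let $\HFr(Y)$ be the reduced Heegaard Floer homology of a closed oriented 3--manifold $Y$, summed over all $Spin^c$--structures. Let $\Phi_X(s)$ be the mixed invariant of a closed 4--manifold $X$ with $b^+>1$ in the $Spin^c$--structure $s$, evaluated on $1$.

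\begin{thm}\label{os} {\bf \cite[Theorem 1.1]{OS2}} Let $(X,\om)$ be closed and symplectic, with $b^+>1$ and canonical $Spin^c$--structure $k$. Then $\Phi_X(k)=1$. If $s\ne k$ and $\Phi_X(s)\neq0$, then $c_1(s)\cdot[\om]>c_1(k)\cdot[\om]$.
\end{thm}

\begin{thm}\label{ze} {\bf \cite[Theorem 1.1]{Z}} Let $X$ be closed and oriented with $b^+>1$. Let $V$ be obtained by cutting $X$ along a closed connected oriented nonseparating hypersurface $Y$, and assume $b^+(V)>0$. For $k\in Spin^c(X)$, the sum of $\Phi_X(s)$ over all $s$ with $s|_V=k|_V$ is the Lefschetz number of the cobordism map of $(V,k|_V)$ on $\HFr(Y,k|_Y)$.
\end{thm}

\begin{thm}\label{red} {\bf \cite{OS1,Ba}} If $Y$ is $T^3$, or a torus bundle over the circle whose monodromy has trace less than $-2$, then $\HFr(Y)=0$.
\end{thm}

The 3--torus is computed in \cite{OS1}. The second case is contained in Baldwin's computation \cite[Sections 3, 4 and 6]{Ba}. In his notation the monodromy is $h\cdot xy^{-a_1}\cdots xy^{-a_n}$. The group $HF^+(Y)$ is then a sum of the groups of $S^1\times S^2$ and of zero surgery on a trefoil, and these have no reduced part.

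\subsection{Seiberg--Witten invariants}

Let $Z$ be a compact connected oriented 4--manifold bounded by 3--tori, and let $a\in H^2(Z,\Z)$ be nonzero on every boundary component. If $Z$ is closed, assume $b^+(Z)>1$. Taubes \cite{T3} defines integers $sw(s,z)$, where $s$ is a $Spin^c$--structure and $z\in H^2(Z,\partial Z;\Z)$ lifts $c_1(s)$. Up to a common sign they depend only on $(Z,a)$, and for closed $Z$ they are the usual invariants. Only finitely many of the nonzero ones have $z\cdot a$ below any given bound. We put
$$S(Z,a)=\sum_{s,z}sw(s,z)\,t^{z\cdot a}\in\Z((t)).$$

\begin{thm}\label{ta} {\bf [Taubes]} Assume $b^+(Z)>1$.
\begin{enumerate}
\item[(a)] {\rm\cite{T1,T2}} If $Z$ is closed and $a$ lies in its symplectic cone, then $S(Z,a)\ne0$.
\item[(b)] {\rm\cite[Theorem 1.1]{T3}} Let $Y$ be a 3--torus in the interior of $Z$ with $a|_Y\neq0$. Then $S(Z,a)=\pm\prod_i S(Z_i,a|_{Z_i})$, where the $Z_i$ are the one or two components of $Z$ cut along $Y$.
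\end{enumerate}
\end{thm}

Part (a) holds because the canonical structure has invariant $\pm1$ and is the only one to contribute to its power of $t$.

For a space $M$ and $\phi\in H^1(M,\Z)$, let $H_*(M,\phi)$ denote homology with local coefficients in $\Q(t)$, a loop $g$ acting by $t^{\phi(g)}$. Its dimension does not change if $\phi$ is multiplied by a nonzero integer. For a connected space, $H_0$ has dimension one if $\phi=0$ and vanishes otherwise. For a torus with $\phi\neq0$ all the groups vanish.

\begin{thm}\label{mt} {\bf \cite{MT,B}} Let $M$ be a closed oriented 3--manifold with $b_1>1$, and let $a\in H^2(S^1\times M,\Z)$ induce $\phi\ne0$. If $S(S^1\times M,a)\neq0$, then $H_1(M,\phi)=0$.
\end{thm}

Indeed, the invariants of $S^1\times M$ are those of $M$ \cite{B}. By \cite{MT}, the Alexander polynomial $\Delta_{M,\phi}(t^2)$ equals $(t^{2d}-1)^2S(S^1\times M,a)$ up to a unit, where $d$ is the divisibility of $\phi$. See \cite{FV2} for this form of the result.

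\subsection{Finite covers of 3--manifolds}

A cover is \emph{$m$--characteristic on the boundary} if every boundary component of the cover corresponds to the subgroup $m\pi_1(T)$ of the boundary circle or torus $T$ below it.

\begin{thm}\label{three} Let $N$ be the base of a block of type (P).
\begin{enumerate}
\item[(a)] {\rm\cite{Th2}} The fibered classes form a union of open cones on top--dimensional faces of the Thurston norm ball. The other classes thus form a finite union of rational polyhedral cones. An integral class is fibered exactly when it comes from a fibration over $S^1$.
\item[(b)] {\rm\cite[Theorem 1.1]{FV2}} If $0\neq\phi\in H^1(N,\Z)$ is not fibered, there is a finite cover $p:N_1\to N$ with $H_1(N_1,p^*\phi)\ne0$.
\item[(c)] {\rm\cite{LoN}} Peripheral subgroups of $\pi_1N$ are separable. Since they have infinite index, in some finite cover each boundary torus has at least three preimages.
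\item[(d)] {\rm\cite{CLR}} For some finite cover $N_1$, the cokernel of $H_2(\partial N_1)\to H_2(N_1)$ has rank at least two. This rank is $b^+(S^1\times N_1)$.
\item[(e)] {\rm\cite[Lemmas 5, 6]{Ha}, \cite[Section 4]{DLW}} There is $m_0>0$ such that, for every positive multiple $m$ of $m_0$, some finite cover of $N$ is $m$--characteristic on the boundary.
\end{enumerate}
\end{thm}

The properties in (b), (c) and (d) persist in further finite covers; for (b) and (d) use the transfer. We may therefore achieve all three in one regular cover.

\section{Embedded torus bundles}\label{emb}

In this section $X$ is arbitrary and the base of the bundle may have boundary.

\begin{thm}\label{local} Let $(X,\om)$ be a closed symplectic 4--manifold. Suppose that a codimension zero submanifold $W\subset X$ is a $T^2$--bundle, with fiber $F$, over a compact connected oriented surface of genus at least two. Then $\int_F\om\neq0$.
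\end{thm}

The obstruction behind the theorem is the following.

\begin{prop}\label{exact} Let $(X,\om)$ be a closed connected symplectic 4--manifold. Let $Y\subset X$ be a closed connected oriented nonseparating hypersurface with $\HFr(Y)=0$. Then $\om|_Y$ is not exact.
\end{prop}

{\bf Proof.} Suppose that it is exact, and let $V$ be $X$ cut along $Y$. Then $[\om]$ comes from a class of positive square in $H^2(V,\partial V;\R)$, so $b^+(V)>0$. The double cover dual to $Y$ contains two copies of $V$ and hence has $b^+>1$. Replacing $X$ by this cover and $Y$ by one of its lifts, we may assume that $b^+(X)>1$.

Let $k$ be the canonical $Spin^c$--structure. If $s|_V=k|_V$, then $s-k$ is Poincar\'e dual to a surface in $Y$, so $c_1(s)\cdot[\om]=c_1(k)\cdot[\om]$. By Theorem \ref{os} the sum of $\Phi_X(s)$ over these $s$ equals $1$. By Theorem \ref{ze} it equals $0$. \QED

Let $\pi:W\to B$ be the bundle of Theorem \ref{local}; we may assume $X$ connected. Since $B$ has genus at least two, its interior contains disjoint simple closed curves $x_1,x_2$ and an embedded wedge of two circles $R=t_1\vee t_2$, where $t_i$ crosses $x_i$ once and misses the other curve. Put $\Pi=\pi_1R$, a free group of rank two, and let $\rho:\Pi\to SL(2,\Z)$ be the monodromy.

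\begin{lemma}\label{curve} For every $w\in\Pi\setminus\{1\}$ there are a finite connected cover $X'\to X$ and a nonseparating hypersurface $Y_w\subset X'$ with the following property. The manifold $Y_w$ is the pullback of $\pi$ by a loop freely homotopic to $w$ in $R$, and $Y_w\to X$ is homotopic to the corresponding bundle map.
\end{lemma}

{\bf Proof.} Define $q:X\to R$ by sending the normal intervals of $\pi^{-1}(x_i)$ around $t_i$, and everything else to the vertex. On $W$ we can take $q=q_B\circ\pi$, where $q_B|_R$ is homotopic to the identity.

The cyclically reduced form of $w$ is an immersion of a circle into $R$. It extends to a finite connected cover $R'\to R$, in which it becomes an embedded circle $\gamma$ \cite{St}. Pull this cover back by $q$ and by $q_B$. We obtain a connected cover $X'$ containing a torus bundle over a cover $B'$ of $B$. The preimage of $R$ in $B'$ is a copy of $R'$.

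The curves $x_i$ lift homeomorphically to $B'$, and each lift crosses exactly one edge of $R'$. Some lift therefore crosses $\gamma$ exactly once, so $\gamma$ does not separate $B'$. Smooth $\gamma$ and let $Y_w$ be its preimage in the bundle. \QED

{\bf Proof of Theorem \ref{local}.} Assume that $\int_F\om=0$. We shall choose $w\neq1$ so that $\HFr(Y_w)=0$ and the image of $H_2(Y_w,\R)$ in $H_2(X,\R)$ is spanned by $[F]$. The lift of $\om$ to $X'$ is then exact on $Y_w$, which contradicts Proposition \ref{exact}. The choice depends on the group $G=\rho(\Pi)$.

\subsection{Nonabelian monodromy}

We claim that $G$ has an element of trace less than $-2$. Suppose that all traces are at least $-2$, and write elements of $G$ as $y=\left(\begin{smallmatrix}y_{11}&y_{12}\\y_{21}&y_{22}\end{smallmatrix}\right)$ in a basis to be specified.

If some $x\in G$ has trace greater than $2$, take a real basis in which $x=\mathrm{diag}(\lambda,\lambda^{-1})$. For every $y\in G$,
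\begin{align*}
\tr(yx^nyx^{-n})&=y_{11}^2+y_{22}^2+y_{12}y_{21}(\lambda^{2n}+\lambda^{-2n}),\\
\tr(y^{-1}x^nyx^{-n})&=2y_{11}y_{22}-y_{12}y_{21}(\lambda^{2n}+\lambda^{-2n}).
\end{align*}
Both sequences are bounded below, so $y_{12}y_{21}=0$. Thus $y$ preserves an eigenline of $x$. The two eigenlines are Galois conjugate and $y$ is integral, so $y$ preserves both. Hence $G$ is abelian.

If some $x\in G\setminus\{\pm I\}$ has trace $\pm2$, take an integral basis in which $x^2=\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$ with $k\neq0$. Then $\tr(x^{2n}y)=\tr y+nk\,y_{21}$ for all $n\in\Z$, so $y_{21}=0$. Again $G$ is abelian.

Otherwise every element of $G$ has finite order. The kernel of reduction modulo $3$ is torsion free, so $G$ is finite. It is then conjugate into $SO(2)$, and so it is abelian.

This proves the claim. Choose $w$ with $\tr\rho(w)<-2$. Then $\HFr(Y_w)=0$ by Theorem \ref{red}. Since $\rho(w)-I$ is invertible over $\R$, the fiber spans $H_2(Y_w,\R)$.

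\subsection{Abelian monodromy}

Now $\rho$ is trivial on $\Pi_1=[\Pi,\Pi]$. This group is free and nonabelian, so we can choose $w\ne1$ in $[\Pi_1,\Pi_1]$. Then $Y_w=T^3$ and $\HFr(Y_w)=0$.

Let $R_1\to R$ be the cover with fundamental group $\Pi_1$. The pullback of $\pi$ to the graph $R_1$ is trivial. Up to homotopy, the map $Y_w\to X$ therefore factors as
$$S^1\times T^2\xrightarrow{\ \ell\times\mathrm{id}\ }R_1\times T^2\longrightarrow X,$$
where the loop $\ell$ is null--homologous in $R_1$. By the K\"unneth formula, the image of $H_2(Y_w,\R)$ is spanned by $[F]$. \QED

\begin{rem}{\em Theorem \ref{local} applies to every manifold obtained from a torus bundle over a surface of genus $g>1$ by an arbitrary modification over a disc. This includes achiral Lefschetz fibrations of genus one, and fibrations with multiple fibers, over such surfaces.} \hfill $\Box$
\end{rem}

\section{General graph manifolds}\label{gen}

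We need four lemmas. The first two are used for necessity and the last two for sufficiency.

We give every torus bundle the structure group $T^2\rtimes SL(2,\Z)$, which is a deformation retract of $\mathrm{Diff}^+T^2$. If the base has boundary, we reduce it further to $SL(2,\Z)$. In a graph manifold the monodromy around each boundary circle is trivial, since the boundary components are 3--tori.

The first lemma adapts a familiar argument for 3--manifolds; compare \cite[Section 4]{FV2}.

\begin{lemma}\label{cover} Let $X$ be a graph manifold, and choose a finite regular cover of the base of each block. There is a finite connected cover $X'\to X$ in which each component over a block is a block of the same type, whose base covers the chosen cover. The covering maps respect the fibrations and the product structures.
\end{lemma}

{\bf Proof.} If there are no cutting tori, pull back the bundle. Otherwise all bases have boundary. Let $m$ be large, and divisible by the degrees of the chosen covers and by the numbers $m_0$ of Theorem \ref{three}(e).

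Each base has a finite cover which is $m$--characteristic on the boundary. For $N$ this is Theorem \ref{three}(e). For $B$, cap each boundary circle by a disc with a cone point of order $m$, and take a finite manifold cover of the resulting hyperbolic orbifold. Intersect the subgroup of this cover with the subgroup of the chosen one. The latter contains all $m$th powers, so the new cover is still $m$--characteristic on the boundary.

Pull back each block to the new base, and compose with multiplication by $m$ in the fibers $T^2$ or $S^1$. This gives a cover of the block $W$, of degree $d_W$ say, which is $m$--characteristic on every boundary 3--torus. Let $D$ be a common multiple of the $d_W$, and take $D/d_W$ copies of the cover of $W$. Each side of each cutting torus now has $D/m^3$ preimages. The subgroup $m\Z^3$ is characteristic, so the gluing maps lift. Match the preimages in pairs and take a component. \QED

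\begin{lemma}\label{double} Let $W=S^1\times N$ be a block with $k\geq3$ boundary components and $b^+(W)>1$. Let $a\in H^2(W,\Z)$ be nonzero on every boundary component, and let $\phi$ be the induced class. If $S(W,a)\neq0$, then $\phi\ne0$ and $H_1(N,\phi)=0$.
\end{lemma}

{\bf Proof.} Identify each boundary component with $S^1\times T^2=\R^3/\Z^3$. The map $-\mathrm{id}$ reverses its orientation and acts trivially on $H^2$. Glue two copies of $W$, both with the given orientation, by these maps. We get a closed oriented manifold $\widehat X$, and by Mayer--Vietoris there is an integral class $\hat a$ restricting to $a$ on both copies.

Reversing the circle in the second copy identifies $\widehat X$ with $S^1\times M$, where $M$ is a union of two copies of $N$ along $\partial N$. We have $b_1(M)\geq k-1>1$. The class $\hat\phi$ induced by $\hat a$ restricts to $\phi$ and $-\phi$ on the two copies. We may assume $\hat\phi\neq0$. Indeed, a component $T$ of $\partial N$ does not separate $M$, and adding $[d\theta]\times PD[T]$ to $\hat a$ does not change its restrictions to the copies of $W$.

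Cut $\widehat X$ along the $k$ tori, one at a time. Every manifold that is cut contains $W$, so it has $b^+>1$. Theorem \ref{ta}(b) gives
$$S(\widehat X,\hat a)=\pm S(W,a)^2\neq0.$$
Hence $H_1(M,\hat\phi)=0$ by Theorem \ref{mt}. The Mayer--Vietoris sequence now shows that
$$H_1(\partial N,\phi)\to H_1(N,\phi)\oplus H_1(N,-\phi)$$
is onto and that
$$H_0(\partial N,\phi)\to H_0(N,\phi)\oplus H_0(N,-\phi)$$
is injective. If $\phi=0$, the second map goes from dimension $k\geq3$ to dimension $2$, which is impossible. So $\phi\neq0$, and the target of the second map vanishes. It follows that $\phi$ is nonzero on every boundary torus. Then $H_1(\partial N,\phi)=0$, and the first map gives $H_1(N,\phi)=0$. \QED

Near each boundary component of a block, fix coordinates $(s,y)\in[0,1)\times\R^3/\Z^3$ coming from a collar of the base and a linear trivialization over it. Call a form \emph{constant} there if its coefficients in these coordinates are constant. A closed 2--form $\om_0$ on a block $W$ is \emph{admissible} if
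\begin{itemize}
\item near $\partial W$ it is constant and $\om_0^2>0$, and
\item $\int_W\om_0^2>0$.
\end{itemize}
A \emph{correction} of $\om_0$ is a form $\om_0+d\xi$, where $\xi$ vanishes near $\partial W$. By Stokes' theorem, corrections of admissible forms are admissible.

\begin{lemma}\label{tblock} Let $\om_0$ be admissible on a block $\pi:W\to B$ of type (T), and let $\int_F\om_0\ne0$. Then $\om_0$ has a correction $\om$ with $\om^2>0$ everywhere.
\end{lemma}

{\bf Proof.} Averaging over the translations of the fibers is independent of the affine trivialization. It defines a projection $A$ on forms which commutes with $d$ and with multiplication by functions on $B$. Over a trivializing open set, the complex of compactly supported forms in $\ker A$ is acyclic, by the usual homotopy formula for a torus action. By Mayer--Vietoris the same holds over the interior of $B$. Since $\om_0-A\om_0$ lies in $\ker A$ and vanishes near $\partial W$, the form $\om_1=A\om_0$ is a correction of $\om_0$.

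On each fiber $\om_1$ is invariant and has nonzero integral, so it is an area form. Orient $B$ so that $\om_1\wedge\pi^*\eta>0$ for positive 2--forms $\eta$. By invariance,
$$\om_1^2=2\,\om_1\wedge\pi^*\eta_1$$
for a unique 2--form $\eta_1$ on $B$. Admissibility says that $\eta_1>0$ near $\partial B$ and $\int_B\eta_1>0$. Choose a positive form $\eta_2$ with the same integral, equal to $\eta_1$ near $\partial B$. Then $\eta_2-\eta_1=d\zeta$, where $\zeta$ vanishes near $\partial B$. The correction $\om=\om_1+\pi^*d\zeta$ satisfies $\om^2=2\,\om_1\wedge\pi^*\eta_2>0$. \QED

The next lemma is a relative version of the main construction of \cite{FV1}. We prove it by the duality method of Sullivan \cite{Su}.

\begin{lemma}\label{pblock} Let $\om_0$ be admissible on a block $W=S^1\times N$, and let its class induce a fibered class $\phi$. Then $\om_0$ has a correction $\om$ with $\om^2>0$ everywhere.
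\end{lemma}

{\bf Proof.} Averaging over $S^1$ gives a correction $d\theta\wedge\alpha_0+\beta$. Here $\alpha_0$ and $\beta$ are closed forms on $N$, constant near $\partial N$, and $[\alpha_0]=\phi$. Orient $N$ so that $S^1\times N$ has the product orientation. Then $\alpha_0\wedge\beta$ is positive near $\partial N$ and has positive integral.

\smallskip
\emph{Step 1.} We find a function $f$, vanishing near $\partial N$, such that $\alpha=\alpha_0+df$ has no zeros.

Take a representative $\alpha_1$ of $\phi$ as in the definition of a fibered class. A closed 1--form without zeros on $T^2$ is isotopic to a constant one. (Complete it to a pair of closed 1--forms whose product is an area form \cite{Su}, and integrate the pair to a diffeomorphism onto a flat torus.) After an isotopy of $N$, we may thus assume that on each boundary torus $T$ the forms $\alpha_1$ and $\alpha_0$ restrict to the same constant form $\alpha_T\ne0$.

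Near $T$ we have $\alpha_1=\alpha_T+df_1$ with $f_1|_T=0$. Multiply $f_1$ by a function of $s$, with values in $[0,1]$, which is $0$ near $s=0$ and $1$ outside a very thin collar. In this collar the component of the form tangent to the tori stays close to $\alpha_T$, so no zeros appear. We obtain a form $\alpha_0+df_2$ without zeros which equals $\alpha_T$ near $T$. There $f_2$ is a function of $s$. We cut $f_2$ off to zero near $s=0$, which does not change the tangential component, and call the result $f$.

By Stokes' theorem $\int_N\alpha\wedge\beta>0$, and we still have $\alpha\wedge\beta>0$ near $\partial N$.

\smallskip
\emph{Step 2.} We find a 1--form $\zeta$, vanishing near $\partial N$, with $\alpha\wedge(\beta+d\zeta)>0$.

Suppose there is none. In the Banach space of continuous 3--forms, apply the Hahn--Banach theorem to the open cone of positive forms and the affine space of forms $\alpha\wedge(\beta+d\zeta)$. We obtain a nonzero positive functional $\mu$ such that
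\begin{equation}\label{hb}
\mu(\alpha\wedge\beta)\leq0,\qquad \mu(\alpha\wedge d\zeta)=0\ \text{ for all }\zeta .
\end{equation}
Split the measure $\mu$ as $\mu_\partial+\mu_0$, with $\mu_\partial$ carried by $\partial N$ and $\mu_0$ by the interior. If $\mu_\partial\neq0$, then $\mu_\partial(\alpha\wedge\beta)>0$. To contradict (\ref{hb}) it suffices to prove the same for $\mu_0$.

Regard $\mu_0$ as a generalized function on the interior of $N$. The second condition in (\ref{hb}) says that $d\mu_0\wedge\alpha=0$. Let $u$ be a primitive of $\alpha$ on the universal cover. Choose a vector field $v$ on $N$, tangent to $\partial N$, with $\alpha(v)=1$. Its flow identifies the universal cover with $L\times\R$, where $L$ is connected and $u$ is the projection. Hence the lift of $\mu_0$ is $u^*\nu$, where $\nu$ is a nonnegative generalized function on $\R$, invariant under the periods of $\alpha$. Assume $\nu\ne0$.

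If the periods are dense, then $\nu$ is a positive constant and $\mu_0(\alpha\wedge\beta)=\nu\int_N\alpha\wedge\beta>0$.

Otherwise the periods form a group $c\Z$ with $c>0$, and $u$ descends to a fibration $N\to\R/c\Z$. Then
$$\mu_0(\alpha\wedge\beta)=\int_{\R/c\Z}I(x)\,d\nu(x),\qquad I(x)=\int_{u^{-1}(x)}\beta.$$
On every boundary torus, $u$ is affine and nonconstant and $\beta$ is constant. So Stokes' theorem gives
$$I(x')-I(x)=\pm\frac{x'-x}{c}\int_{\partial N}\beta=0.$$
Thus $I$ is the constant $c^{-1}\int_N\alpha\wedge\beta>0$, and again $\mu_0(\alpha\wedge\beta)>0$. This completes Step 2.

\smallskip
The form $\om=d\theta\wedge\alpha+\beta+d\zeta$ is a correction of $\om_0$, and $\om^2=2\,d\theta\wedge\alpha\wedge(\beta+d\zeta)>0$. \QED

These lemmas combine to give the symplectic cone.

\begin{thm}\label{main} Let $X$ be a graph manifold. A class $a\in H^2(X,\R)$ lies in the symplectic cone if and only if
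\begin{enumerate}
\item $a^2>0$,
\item $a$ is nonzero on the fiber of every block of type (T),
\item $a$ induces a fibered class on the base of every block of type (P).
\end{enumerate}
\end{thm}

{\bf Proof.} We treat the two implications separately.

\subsection{Necessity}

Let $a$ lie in the symplectic cone. Condition 1 is clear.

The base of a block of type (T) has negative Euler characteristic, so it has a finite regular cover of genus at least two. Extend this cover to $X$ by Lemma \ref{cover}, and apply Theorem \ref{local} to the lifted symplectic form. The lifted fiber covers the original one, so Condition 2 follows.

Next we show that, in any graph manifold and for any symplectic class $a$,
\begin{equation}\label{ess}
a|_Y\neq0\ \text{ for every cutting torus } Y.
\end{equation}
If $Y$ is adjacent to a block of type (T), this follows from Condition 2. Otherwise, Theorem \ref{three}(c) and Lemma \ref{cover} give a finite cover $p:X'\to X$ in which every lift of a block adjacent to $Y$ has at least three boundary components over $Y$. Form the graph whose vertices are the components of $X'\setminus p^{-1}(Y)$ and whose edges are the components of $p^{-1}(Y)$. It is finite and every vertex has valence at least three, so it is not a tree. Hence some lift of $Y$ is nonseparating. By Proposition \ref{exact} and Theorem \ref{red}, the class $p^*a$ is nonzero on this lift. This proves (\ref{ess}).

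Suppose now that Condition 3 fails for a block $S^1\times N$. By Theorem \ref{three}(a), the classes on $X$ which induce a nonfibered class on $N$ form a finite union of rational polyhedral cones. Rational points are dense in this set, and the symplectic cone is open. After perturbing and rescaling, we may therefore assume that $a$ is integral and still induces a nonfibered class $\phi$, possibly zero.

Choose a regular cover of $N$ with properties (c) and (d) of Theorem \ref{three}. If $\phi\neq0$, require property (b) as well. Lemma \ref{cover} gives a finite cover $X'$ with a block $W'=S^1\times N'$ over $S^1\times N$. The pullback $a'$ of $a$ is a symplectic class. It induces on $N'$ a class $\phi'$ which is a positive multiple of the pullback of $\phi$. By our choice, $N'$ has at least three boundary tori, $b^+(W')>1$, and
\begin{equation}\label{bad}
\phi'=0\quad\text{or}\quad H_1(N',\phi')\neq0 .
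\end{equation}

Since $b^+(X')\geq b^+(W')>1$, Theorem \ref{ta}(a) gives $S(X',a')\ne0$. By (\ref{ess}), $a'$ is nonzero on every cutting torus of $X'$. Cut along the tori adjacent to $W'$ one at a time, each time keeping the component which contains $W'$. This component always has $b^+>1$, and by Theorem \ref{ta}(b) its invariant remains nonzero. At the end we obtain $S(W',a')\neq0$. Now Lemma \ref{double} contradicts (\ref{bad}).

\subsection{Sufficiency}

Let $a$ satisfy the three conditions. Every diffeomorphism of $T^3$ is isotopic to a linear one \cite{Wa}, so we may assume that the gluing maps are linear. Each cutting torus $Y$ then has a neighborhood $(-1,1)\times Y$ on which the two adjacent blocks have the same constant forms.

Represent $a$ by a closed form which, on each such neighborhood, is the pullback of a constant form $\sigma_Y$ on $Y$. We have $\sigma_Y\neq0$, by Condition 2 or because a fibered class is nonzero on each boundary torus. Choose a constant 1--form $\lambda_Y$ on $Y$ with $ds\wedge\lambda_Y\wedge\sigma_Y>0$.

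Add to the representative the exact forms $d(h_Y(s)\lambda_Y)$, where $h_Y$ has compact support in $(-1,1)$ and $h_Y'=1$ near $0$. Call the result $\om_0$. On the neighborhood of $Y$,
$$\om_0=\sigma_Y+h_Y'\,ds\wedge\lambda_Y,\qquad \om_0^2=2h_Y'\,ds\wedge\lambda_Y\wedge\sigma_Y .$$
So $\om_0$ is constant and has positive square near $Y$. The term involving $h_Y$ moves the volume $2h_Y(0)\int_Y\lambda_Y\wedge\sigma_Y$ from the side $s>0$ to the side $s<0$.

The numbers $h_Y(0)$ are arbitrary, the adjacency graph of the blocks is connected, and the total volume is $a^2>0$. Working along a spanning tree, we can choose these numbers so that every block has positive volume. Then $\om_0$ is admissible on every block. The corrections given by Lemmas \ref{tblock} and \ref{pblock} agree with $\om_0$ near the cutting tori. They fit together to a symplectic form in the class $a$. \QED

\subsection{A characterization of symplectic graph manifolds}\label{last}

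If we ask only for existence, the condition on the square can be dropped.

\begin{cor}\label{exist} A graph manifold $X$ is symplectic if and only if some class satisfies Conditions 2 and 3 of Theorem \ref{main}. In that case it is symplectic with both orientations. If all blocks are of type (T), then $X$ is symplectic if and only if the fiber of every block is nonzero in $H_2(X,\R)$.
\end{cor}

{\bf Proof.} Conditions 2 and 3 do not involve the orientation. Let $a$ satisfy them. If there is a cutting torus $Y$, let $b$ be the class of $g(s)\,ds\wedge\lambda_Y$, where $g\geq0$ is a nonzero bump function and $\lambda_Y$ is as above. This class vanishes on every block. If there is no cutting torus, let $b=PD[F]$. In both cases $b^2=0$ and $a\cdot b\neq0$, and $a+rb$ satisfies Conditions 2 and 3 for all $r\in\R$. Its square takes every real value, so Theorem \ref{main} applies for either orientation.

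For the last statement, note that finitely many proper subspaces cannot cover $H^2(X,\R)$. \QED

\begin{rem}{\em Let $E_1,E_2$ be the exteriors of nontrivial knots in $S^3$, with longitudes $\ell_1,\ell_2$. Glue $S^1\times E_1$ to $S^1\times E_2$ by a diffeomorphism $g$ of the boundaries to obtain $X$. The space $H^2(S^1\times E_i,\R)$ is a line. Its generator induces a nonzero class on $E_i$, and restricts on the boundary to a constant 2--form with kernel $\ell_i$. By Corollary \ref{exist}, $X$ is symplectic exactly when $g_*\ell_1=\pm\ell_2$ and both knots are fibered.

Suppose that the knots are hyperbolic and that $g$ does not match the circle factors up to sign. Then $X$ is aspherical and $\pi_1X$ has trivial center, so $X$ has no free circle action. Nor is it a torus bundle over a surface. Indeed, $\pi_1E_1$ has no nontrivial normal abelian subgroup, so it would embed in a surface group.} \hfill $\Box$
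\end{rem}

\end{document}
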